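\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmi}{{\mathrm i}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\Ord}{{\mathrm O}}
\newcommand{\dom}{\mathop{\rm Dom}}
\newcommand{\Ea}{E_{\rm a}}
\newcommand{\Eb}{E_{\rm b}}
\newcommand{\Ec}{E_{\rm c}}
\newcommand{\Ed}{E_{\rm d}}
\newcommand{\eb}{e_{\rm b}}
\newcommand{\ec}{e_{\rm c}}
\newcommand{\wb}{w_{\rm b}}
\newcommand{\wc}{w_{\rm c}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of eigenfunction localisation\\ in \v{S}eba billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keating, Marklof and Winn constructed quasimodes for the Laplacian with a
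point scatterer, and proved that a close, isolated pair of unperturbed levels
gives rise to an eigenfunction localised on that pair. We give short proofs of
both results. Localisation follows from Pythagoras' theorem, applied to the
Green function, and an elementary bound on a single sum. The argument requires
no information about the rest of the perturbed spectrum.
\end{abstract}

\section{Introduction}

A basic question about high-energy eigenfunctions is whether they spread out or
remain localised. For a billiard with a point scatterer, Keating, Marklof and
Winn \cite{KMW} showed that some eigenfunctions can concentrate on just two
states of the unperturbed system. The purpose of this note is to give a simpler
proof of their result.

Let $\mathcal M$ be a compact Riemannian surface, possibly with
piecewise-smooth boundary, let $\Delta$ be a self-adjoint Laplacian on
$\mathcal M$, and fix an interior point $p$. Choose an orthonormal eigenbasis
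of $-\Delta$ in which at most one member of each eigenspace is non-zero at $p$.
Call these members $\Phi_j$, and their eigenvalues $E_1<E_2<\cdots$. The others
do not feel the scatterer and play no part. A delta potential at $p$ is
described by a self-adjoint operator $H_\Theta$, $0<\Theta<2\pi$, whose
definition is recalled in section \ref{sec:operator}. We write
\[
 e_j=\overline{\Phi_j(p)}\,\Phi_j,\qquad w_j=|\Phi_j(p)|^2,\qquad
 \kappa=\frac{\sin\Theta}{1-\cos\Theta},\qquad
 h_j=\frac{E_j-\kappa}{1+E_j^2}.
\]
Thus the $e_j$ are orthogonal, and $\|e_j\|^2=e_j(p)=w_j>0$.

Let $I$ be a finite interval containing at least one $E_j$, let
$\sigma\in[0,1]$, and put
$\zeta_I(s,\mu)=\sum_{E_j\in I}w_j(E_j-\mu)^{-s}$. The quasimodes of
\cite{KMW} are the functions
\begin{equation}\label{eq:psi}
 \psi=\sum_{E_j\in I}\frac{e_j}{E_j-\mu}+\sigma\sum_{E_j\notin I}h_je_j,
\end{equation}
where $\mu$ is a real solution of
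\begin{equation}\label{eq:mu}
 \zeta_I(1,\mu)=\sigma\sum_{E_j\in I}w_jh_j .
\end{equation}

We prove the following two theorems, which are theorems 1.1 and 4.4 of
\cite{KMW}.

\begin{theorem}\label{thm:quasi}
The pair $(\psi,\mu)$ is a quasimode of $H_\Theta$ with discrepancy $d$. More
precisely, $\psi\in\dom(H_\Theta)$ and $\|(H_\Theta-\mu)\psi\|=d\|\psi\|$,
where
\[
 d^2=\frac{(1-\sigma)^2\zeta_I(0,\mu)+\sigma^2\sum_{E_j\notin I}w_j
 \bigl(1+E_j\mu+\kappa(E_j-\mu)\bigr)^2(1+E_j^2)^{-2}}
 {\zeta_I(2,\mu)+\sigma^2\sum_{E_j\notin I}w_jh_j^2}.
\]
If $\psi_1,\psi_2$ correspond to distinct solutions $\mu_1,\mu_2$ of
\eqref{eq:mu}, then
$\langle\psi_1,\psi_2\rangle=\sigma^2\sum_{E_j\notin I}w_jh_j^2$.
\end{theorem}

\begin{theorem}\label{thm:loc}
Let $0<q<1/2$, $1<\rho<2(1-q)$ and $\epsilon_n\downarrow0$. Suppose that for
each $n$ there are consecutive levels $\Ea<\Eb<\Ec<\Ed\ll\epsilon_n^{-\rho}$
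with
\[
 \Ec-\Eb\ll\epsilon_n,\qquad \Eb-\Ea\gg\epsilon_n^q,\qquad
 \Ed-\Ec\gg\epsilon_n^q,
\]
and that $|\Phi_{\rm b}(p)|,|\Phi_{\rm c}(p)|\geq c_0$ for a constant $c_0>0$.
Let $\psi_n$ be the quasimode with $\sigma=0$ and $I=[\Eb,\Ec]$. Then
$H_\Theta$ has normalised eigenfunctions $\phi_n$, with eigenvalues tending to
infinity, such that
\[
 \Bigl\|\phi_n-\frac{\psi_n}{\|\psi_n\|}\Bigr\|
 \ll\epsilon_n^{1-q-\rho/2}\longrightarrow0 .
\]
\end{theorem}

In \cite{KMW}, theorem \ref{thm:loc} is stated for $\Theta=\pi$. The proof
there first bounds the discrepancy of $\psi_n$. It then uses partial summation
to keep the two neighbouring eigenvalues of $H_\pi$ away from $I$, excludes any
further eigenvalues by a theorem of Colin de Verdi\`ere \cite{CdV}, and
concludes with the general approximation theorem for quasimodes. We know of no
other proof.

None of these four steps is needed here. Our starting point is that, up to a
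scalar, $\psi_n$ is the only combination of $\Phi_{\rm b}$ and $\Phi_{\rm c}$
that vanishes at $p$. We take an eigenfunction with eigenvalue in $I$, and show
that it nearly lies in the span of these two functions and that its component
there nearly vanishes at $p$. Both facts follow from a bound on the same sum.
The proof is independent of theorem \ref{thm:quasi}.

The model goes back to \v{S}eba \cite{Seba}. The idea of examining an
eigenvalue trapped between two close levels is due to Berkolaiko, Keating and
Winn, who used it heuristically for billiards \cite{BKW1} and rigorously for
star graphs \cite{BKW2}. Our argument can be seen as a direct implementation of
that idea. Kurlberg and Uebersch\"ar \cite{KU} also compare the leading part of
a Green function with the remainder. Using pair correlation estimates, they
prove a different result, namely localisation on a single level for
Diophantine tori and rectangles. Spectral truncations of Green functions on
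general manifolds are used by Verdasco \cite{V}. Finally, the change of basis
in section \ref{sec:loc} is the one used for ``deflation'' in the numerical
treatment of rank-one perturbations \cite{BNS,DS}.

\section{The perturbed operator}\label{sec:operator}

As in \cite{KMW}, we take as given the local Weyl law \cite{Hor,Ivr},
\[
 N(E):=\sum_{E_j\leq E}w_j=\frac{E}{4\pi}+\Ord(E^{1/2}),\qquad E\geq1 .
\]
We use only three of its consequences: for $\lambda\geq1$,
\begin{equation}\label{eq:weyl}
 N(2\lambda)\ll\lambda,\qquad
 \sum_{|E_j-\lambda|\leq\sqrt\lambda}w_j\ll\sqrt\lambda,\qquad
 \sum_j\frac{w_j}{(1+|E_j|)^{3/2}}<\infty .
\end{equation}
The third follows from the first, since the levels in $(2^m,2^{m+1}]$
contribute $\Ord(2^{-m/2})$.

We recall the definition of $H_\Theta$ \cite{CdV,KMW}. Let
$g_{\pm\rmi}=\sum_je_j/(E_j\mp\rmi)$ and
\[
 h=\frac{g_\rmi-\rme^{\rmi\Theta}g_{-\rmi}}{1-\rme^{\rmi\Theta}}
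 =\sum_jh_je_j .
\]
The domain of $H_\Theta$ consists of the functions $\hat f+sh$ with
$s\in\mathbb C$, $\hat f\in\dom(\Delta)$ and $\hat f(p)=0$. The operator is the
restriction to this domain of the linear map $\hat f\mapsto-\Delta\hat f$,
$g_{\pm\rmi}\mapsto\pm\rmi g_{\pm\rmi}$. Since
$\pm\rmi/(E_j\mp\rmi)=E_j/(E_j\mp\rmi)-1$, this gives
\begin{equation}\label{eq:Hh}
 H_\Theta h=\sum_j(E_jh_j-1)e_j .
\end{equation}

\begin{lemma}\label{lem:action}
Suppose that $f_j-sh_j=\Ord(E_j^{-2})$ as $j\to\infty$, and that
$\sum_jw_j(f_j-sh_j)=0$. Then $f=\sum_jf_je_j$ lies in $\dom(H_\Theta)$, and
\[
 H_\Theta f=\sum_j(E_jf_j-s)e_j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weyl}, the series $\hat f=\sum_j(f_j-sh_j)e_j$ converges in the
graph norm of $\Delta$. Evaluation at $p$ is continuous in this norm, so
$\hat f(p)=\sum_jw_j(f_j-sh_j)=0$. Now apply $H_\Theta$ to $f=\hat f+sh$ and
use \eqref{eq:Hh}.
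\end{proof}

We shall also need the identity
\begin{equation}\label{eq:identity}
 \frac1{E_j-z}-h_j=\frac{1+E_jz+\kappa(E_j-z)}{(E_j-z)(1+E_j^2)} .
\end{equation}
The next lemma is standard, but we include the proof.

\begin{lemma}\label{lem:green}
Between any two consecutive levels there is a solution $\lambda$ of
\begin{equation}\label{eq:secular}
 \sum_jw_j\Bigl(\frac1{E_j-\lambda}-h_j\Bigr)=0,
\end{equation}
and $G=\sum_je_j/(E_j-\lambda)$ satisfies $H_\Theta G=\lambda G$.
\end{lemma}

\begin{proof}
The expression \eqref{eq:identity} is $\Ord(E_j^{-2})$ as $j\to\infty$,
uniformly for bounded $z$. Hence the left-hand side of \eqref{eq:secular} is
continuous between consecutive levels, where it runs from $-\infty$ to
$+\infty$. At a zero, lemma \ref{lem:action} applies to $G$ with $s=1$, and
$E_j/(E_j-\lambda)-1=\lambda/(E_j-\lambda)$.
\end{proof}

\section{Quasimodes}

\begin{proof}[Proof of theorem \ref{thm:quasi}]
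Write $\psi=\sum_jf_je_j$. Then $f_j-\sigma h_j=0$ for $E_j\notin I$, and
\eqref{eq:mu} says that $\sum_jw_j(f_j-\sigma h_j)=0$. By lemma
\ref{lem:action}, $\psi\in\dom(H_\Theta)$ and the coefficient of $e_j$ in
$(H_\Theta-\mu)\psi$ is $(E_j-\mu)f_j-\sigma$. So, by \eqref{eq:identity},
\[
 (H_\Theta-\mu)\psi=(1-\sigma)\sum_{E_j\in I}e_j
 -\sigma\sum_{E_j\notin I}\frac{1+E_j\mu+\kappa(E_j-\mu)}{1+E_j^2}\,e_j .
\]
Parseval's identity, applied to this and to \eqref{eq:psi}, gives the formula
for $d$. The last claim follows, as in \cite{KMW}, by partial fractions: the
levels in $I$ contribute
$\bigl(\zeta_I(1,\mu_1)-\zeta_I(1,\mu_2)\bigr)/(\mu_1-\mu_2)=0$ to
$\langle\psi_1,\psi_2\rangle$.
\end{proof}

\begin{remark}
For $\sigma=0$, give each $E_j\in I$ the probability
$w_j(E_j-\mu)^{-2}/\zeta_I(2,\mu)$. This distribution has mean $\mu$, by
\eqref{eq:mu}, and variance $d^2$. A variance is at most the mean square
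distance from the midpoint of $I$, so $d\leq|I|/2$. Corollary 1.2 of \cite{KMW}
gives this for two levels, and $|I|/\sqrt2$ in general.
\end{remark}

\section{Localisation}\label{sec:loc}

Theorem \ref{thm:loc} follows from an estimate for a single pair of levels.

\begin{proposition}\label{prop:pair}
Let $\Ea<\Eb<\Ec<\Ed$ be consecutive levels with $\Eb\geq1$ and
$\ell:=\Ec-\Eb\leq1$. Put
\[
 \delta=\min\{1,\ \Eb-\Ea,\ \Ed-\Ec\},\qquad W=\wb+\wc,
\]
and let $\psi$ be the quasimode with $\sigma=0$ and $I=[\Eb,\Ec]$. Then
$H_\Theta$ has a normalised eigenfunction $\phi$, with eigenvalue in
$(\Eb,\Ec)$, such that
\[
 \Bigl\|\phi-\frac{\psi}{\|\psi\|}\Bigr\|\ll\frac{\ell\sqrt{\Ec}}{\delta\,W}.
\]
The implied constant depends only on $\mathcal M$, $\Delta$, $p$ and $\Theta$.
\end{proposition}

\begin{proof}
Take $\lambda\in(\Eb,\Ec)$ and $G$ from lemma \ref{lem:green}, and let
$\phi=G/\|G\|$. Write
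\[
 G=u+v,\qquad u=\frac{\eb}{\Eb-\lambda}+\frac{\ec}{\Ec-\lambda},
\]
and note that $\|G\|^2\geq\|u\|^2\geq W/\ell^2$.

\medskip\noindent\emph{The angle between $G$ and $\psi$.}
On the plane spanned by $\eb$ and $\ec$, evaluation at $p$ is the inner product
with $k=\eb+\ec$, and $\|k\|^2=W$. Equation \eqref{eq:mu} says that
$\psi(p)=0$, so $\psi$ and $k$ form an orthogonal basis of this plane. The
component of $G$ orthogonal to $\psi$ is therefore $u(p)k/W+v$. Also
$\mu=(\wc\Eb+\wb\Ec)/W$ lies in $(\Eb,\Ec)$, so the coefficients of $u$ and
$\psi$ have the same signs, and the angle $\theta$ between $G$ and $\psi$ is
acute. Hence $2-2\cos\theta\leq2\sin^2\theta$, and Pythagoras' theorem gives
\begin{equation}\label{eq:angle}
 \Bigl\|\phi-\frac\psi{\|\psi\|}\Bigr\|^2\leq2\sin^2\theta
 \leq\frac{2\ell^2}{W}\Bigl(\frac{|u(p)|^2}{W}+\|v\|^2\Bigr).
\end{equation}

\medskip\noindent\emph{Bounds for $v$ and $u(p)$.}
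Every level other than $\Eb$ and $\Ec$ is at distance at least $\delta$ from
$\lambda$. Separating those within $\sqrt\lambda$ of $\lambda$ and using
\eqref{eq:weyl}, we get
\[
 S:=\sum_{\substack{E_j\leq2\lambda\\ j\neq{\rm b},{\rm c}}}
 \frac{w_j}{|E_j-\lambda|}
 \leq\frac1\delta\sum_{|E_j-\lambda|\leq\sqrt\lambda}w_j
 +\frac{N(2\lambda)}{\sqrt\lambda}\ll\frac{\sqrt\lambda}{\delta}.
\]
It follows that
\[
 \|v\|^2\leq\frac S\delta+4\sum_{E_j>2\lambda}\frac{w_j}{E_j^2}
 \ll\frac{\sqrt\lambda}{\delta^2}.
\]
Next, $u(p)=\wb/(\Eb-\lambda)+\wc/(\Ec-\lambda)$ and $\Ec\leq2\lambda$, so
\eqref{eq:secular} gives
\[
 |u(p)|\leq S+\sum_{E_j\leq2\lambda}w_j|h_j|
 +\sum_{E_j>2\lambda}w_j\Bigl|\frac1{E_j-\lambda}-h_j\Bigr| .
\]
The factor multiplying $w_j$ is $\ll(1+|E_j|)^{-1}$ in the first sum, and
$\ll\lambda E_j^{-2}$ in the second, by \eqref{eq:identity}. In their
respective ranges both are $\ll\sqrt\lambda\,(1+|E_j|)^{-3/2}$. Thus
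$|u(p)|\ll\sqrt\lambda/\delta$, by \eqref{eq:weyl}.

Finally, $W\ll\sqrt\lambda$ by the second bound in \eqref{eq:weyl}. Both terms
in the bracket in \eqref{eq:angle} are therefore $\ll\lambda/(\delta^2W)$,
which proves the proposition.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:loc}]
There are only finitely many levels below any given height, and
$\Ec-\Eb\to0$, so $\Eb\to\infty$. For large $n$, proposition \ref{prop:pair}
applies with $\ell\ll\epsilon_n$, $\delta\gg\epsilon_n^q$,
$\Ec\ll\epsilon_n^{-\rho}$ and $W\geq2c_0^2$. The resulting bound is
$\Ord(\epsilon_n^{1-q-\rho/2})$, and $q+\rho/2<1$.
\end{proof}

\begin{remark}
Only the sum $W$ enters the estimate, so it is enough that \emph{one} of
$|\Phi_{\rm b}(p)|$, $|\Phi_{\rm c}(p)|$ be bounded below. Convergence still
holds if $W\gg\epsilon_n^r$ with $r<1-q-\rho/2$, which includes the extension
in \cite[remark 4.5]{KMW}.
\end{remark}

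\section{Application to the rectangle}

Take the Dirichlet Laplacian on $(0,2\alpha)\times(0,2\beta)$, with
$\alpha^2/\beta^2$ irrational and $p$ at the centre. The levels $E_j$ are the
numbers $\frac{\pi^2}4(m^2/\alpha^2+n^2/\beta^2)$ with $m,n$ odd and positive,
and we may choose signs so that $\Phi_j(p)=(\alpha\beta)^{-1/2}$ for every $j$.
The normalised quasimode for $I=[E_j,E_{j+1}]$ is then
$(\Phi_{j+1}-\Phi_j)/\sqrt2$. By proposition \ref{prop:pair}, its distance from
a normalised eigenfunction of $H_\Theta$ tends to zero along any sequence of
indices $j$ for which
\[
 \frac{\sqrt{E_j}\,(E_{j+1}-E_j)}
 {\min\{1,\ E_j-E_{j-1},\ E_{j+2}-E_{j+1}\}}\longrightarrow0 .
\]
This recovers the application in \cite[section 5]{KMW}. As in that paper, the
existence of such a sequence is a hypothesis on the rectangle. It follows from
the spacing assumption of theorem \ref{thm:loc}, which holds almost surely for
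the points of a Poisson process \cite[appendix B]{KMW}.

\end{document}
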